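\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,algorithm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}

\title[SDCD with self-tuned momentum]{Optimal acceleration of stochastic dual coordinate descent by self-tuned momentum}
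\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the minimization of a strongly convex function subject to $Ax=b$ when $A$ is accessed through random sampling matrices. Zeng, Han, Su and Xie showed that stochastic dual coordinate descent with adaptive heavy ball momentum reduces the expected error by a factor $1-\theta$ per iteration, which is also the factor without momentum. We improve the resulting complexity $O(\theta^{-1}\log(1/\eps))$ to $O(T\log(1/\eps))$, where $T\le\sqrt{\omega/\theta}$ and $\omega\in[1,1/\theta]$ measures the variability of the sampling. No singular value, error bound constant, variance parameter or target accuracy has to be supplied. A method with a low-dimensional subspace search has expected relative error at most $2^{1-k/(8T)}$ for every $k$. A closed-form method, whose iterations have the same order of cost as heavy ball iterations, reaches accuracy $\eps$ after $O(T\log(1/\eps))$ iterations on average, and converges at the rate $O(1/k^2)$ even without an error bound. We also prove that this complexity is optimal among methods that move in the span of the sampled gradients, that adaptive heavy ball momentum does not attain it, and that acceleration is impossible if the sampling distribution may change arbitrarily.
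\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{prob}
\min_{x\in\R^n} f(x)\quad\text{subject to}\quad Ax=b,
\end{equation}
where $0\ne A\in\R^{m\times n}$, the system is consistent, and $f:\R^n\to\R$ is $\gamma$-strongly convex and need not be smooth. Minimum norm solutions and regularized basis pursuit are the standard examples. After dividing $f$ by its known modulus $\gamma$, we assume throughout that $\gamma=1$.

Let $\hx$ solve \eqref{prob} and let $f^*$ be the conjugate of $f$. In the variable $z=A^\top\lambda$, the dual problem is to minimize
\[
G(z):=f^*(z)-\ip{z}{\hx}+f(\hx)\qquad\text{over }\cR:=\operatorname{Range}(A^\top).
\]
The value $G(z)$ is the Bregman distance between $x=\nabla f^*(z)$ and $\hx$. The stochastic dual coordinate descent (SDCD) method draws a sampling matrix $S_k$ and moves along $d^k=A^\top S_kS_k^\top(Ax^k-b)$, where $x^k=\nabla f^*(z^k)$. Zeng, Han, Su and Xie \cite{ZHSX} added heavy ball momentum,
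\[
z^{k+1}=z^k-\alpha_kd^k+\beta_k(z^k-z^{k-1}),
\]
with $\alpha_k,\beta_k$ minimizing a quadratic majorant of $G$, and called the method ASDCD. They assume that $f$ is strongly admissible. By \cite[Lemma 3.6]{CQ}, this gives $\nu>0$ such that
\begin{equation}\label{EB}
\nu\,G(z)\le\|A\nabla f^*(z)-b\|^2\qquad(z\in\cR).
\end{equation}
For bounded sampling matrices with $\E[SS^\top]\succ0$, their main theorem states that
\begin{equation}\label{old}
\E_k[G(z^{k+1})]\le(1-\theta)G(z^k),\qquad
\theta:=\frac{\nu\lambda_{\min}(\E[SS^\top])}{2L},\quad L:=\sup_S\|A^\top S\|^2,
\end{equation}
with a further nonnegative term subtracted on the right. Unbounded matrices are first replaced by $S/\|S\|$. The extra term has no general lower bound, and $1-\theta$ is already the factor of SDCD. We ask whether momentum that is learned from the iterates can provably accelerate the method, and by how much.

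\subsection{Our contribution}

The answer involves a quantity $T$, defined in Section \ref{sec:par}, which satisfies
\[
T\le\sqrt{\omega/\theta}\le1/\theta .
\]
Here $\omega=1$ for the full gradient, and $\omega\le M$ when one of $M$ blocks of rows is drawn uniformly. None of our methods uses $T$, $\omega$, $\theta$, $\nu$ or $L$.

\begin{itemize}
\item[1.] We give a restart-free method that keeps \eqref{old} and also satisfies
\[
\E[G(z^k)]\le2^{1-k/(8T)}G(z^0)\qquad\text{for all }k
\]
(Theorem \ref{thm:sub}). Each iteration uses one sampling matrix and a search in a subspace of dimension $O(\log k)$ that does not involve $A$.

\item[2.] We replace the search by a closed-form rule for the momentum coefficient and add a new restart scheme. The resulting method stores $O(1)$ vectors and evaluates $\nabla f^*$ $O(1)$ times per iteration. For every $\eps$, it reaches relative error $\eps$ after $O(T\log(2/\eps))$ iterations on average. For bounded sampling matrices its expected error also decays at an accelerated linear rate. Without any error bound it converges at the rate $O(1/k^2)$ (Theorem \ref{thm:main}).

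\item[3.] We show that the complexity $\sqrt{\omega/\theta}\,\log(1/\eps)$ is optimal among methods that move in the span of the vectors $d^k$. We also show that ASDCD can need order $\theta^{-1}\log(1/\eps)$ iterations, so the method has to be changed. Finally, no such method accelerates if the distribution of $S_k$ may vary arbitrarily with $k$, as is allowed in \cite{ZHSX} (Section \ref{sec:low}).
\end{itemize}

To our knowledge, this is the first proof of the accelerated complexity for general sampling without tuned parameters, even for $f(x)=\frac12\|x\|^2$.

\subsection{Related work}

\subsubsection{Heavy ball momentum}
Adaptive rules close to ASDCD appear in \cite{ZHSX2,LW}, and in \cite{ZZWZ} for contaminated data. These papers prove linear convergence but not a square root speed-up. Heavy ball momentum with fixed parameters can fail to accelerate stochastic gradient descent \cite{KNJK}. On quadratics it does accelerate with mini-batches \cite{BCW,GD}, and the gain in \cite{GD} is at most proportional to the batch size.

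\subsubsection{Accelerated Kaczmarz methods}
Nesterov acceleration for linear systems was developed in \cite{LS,LiuW} and, for general sampling, by Gower, Hanzely, Richt\'arik and Stich \cite{GHRS}. Their method takes two spectral parameters as input, and these are difficult to estimate \cite{DENX}. Nonuniform sampling and leverage scores improve the tuned bounds \cite{AQRY,AKK}. For problem \eqref{prob}, the closest result is the restarted block method of Tondji, Necoara and Lorenz \cite{TNL}. It uses the number of blocks, and its optimal restart period $K$ depends on the error bound constant. If $K$ is unknown, the schedule of Fercoq and Qu \cite{FQ} gives the complexity $O(K\log(1/\eps)\log(K\log(1/\eps)))$. We remove the last factor, allow general sampling, and adapt to its variance; see Remark \ref{rem:ex}.

\subsubsection{Restart and subspace search}
With exact gradients, restart periods can be chosen from observed function values \cite{ACDLR,WG}. As explained in \cite{FQ}, such tests are no longer certificates when the guarantee holds only in expectation. Our first method is a randomized form of Nemirovski's conjugate gradient method \cite{NY}; see also \cite{NZ} and the recent paper \cite{KDG}. It uses dyadic subspaces as in Karimi and Vavasis \cite{KV}. Our closed-form rule accumulates inner products between gradients and their running sum, a statistic that D-Adaptation \cite{DM} uses to estimate a distance. Its analysis borrows a summation by parts from \cite{IHC}.

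\subsection{Organization}
Section \ref{sec:pre} defines the complexity parameters. Sections \ref{sec:sub} and \ref{sec:closed} present the two methods, Section \ref{sec:low} gives the lower bounds, and Section \ref{sec:end} concludes. The main results are proved in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\mathbf e_i$ for the coordinate vectors. For $W\succeq0$, $W^\dagger$ is the pseudoinverse, $\lambda^+_{\min}(W)$ is the smallest positive eigenvalue, and $\|v\|_W^2=v^\top Wv$. The symbol $\E_k$ denotes expectation conditioned on the samples drawn before $S_k$. We set $0/0=0$, and $C$ denotes an absolute constant that may change between occurrences.

\subsection{Convex optimization basics}\label{sec:basic}
The function $G$ is convex with gradient $e(z):=\nabla f^*(z)-\hx$. Strong convexity of $f$ gives
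\begin{equation}\label{smooth}
G(z+v)\le G(z)+\ip{e(z)}{v}+\tfrac12\|v\|^2,\qquad \tfrac12\|e(z)\|^2\le G(z).
\end{equation}
The second inequality turns every bound on $G$ into a bound on $\|x-\hx\|^2$. The optimality conditions for \eqref{prob} show that $\cZ:=\{z\in\cR:G(z)=0\}$ is nonempty. Moreover, $G(z)\ge\|z\|-c_0$ with $c_0=\max_{\|v\|\le1}f(\hx+v)-f(\hx)$. We fix an initial point $z^0\in\cR\setminus\cZ$. The level set $\cL:=\{z\in\cR:G(z)\le G(z^0)\}$ is then compact.

Although $\hx$ is unknown, a sampled direction $d=A^\top SS^\top(Ax-b)$ satisfies
\[
\ip{d}{\hx}=\ip{S^\top(Ax-b)}{S^\top b}.
\]
As in \cite{ZHSX}, we store $\ip{v}{\hx}$ together with each linear combination $v$ of sampled directions. Then $\ip{e(z)}{v}$ and $G(z+v)-G(z)$ can be computed without access to $A$. Our methods use $\hx$ and $G$ only in this way.

\subsection{Complexity parameters}\label{sec:par}
Put $Z:=A^\top SS^\top A$ and $W:=\E[Z]$.

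\begin{assumption}\label{ass}
The matrices $S_k$ are independent copies of $S$, $\E\|Z\|^2<\infty$, and $\operatorname{Range}(W)=\cR$.
\end{assumption}

This assumption is in force everywhere except in Proposition \ref{prop:vary}. It holds for every fixed distribution covered by \eqref{old}. On $\cR$ we use the inner product $\ip{u}{v}_*:=u^\top W^\dagger v$, with norm $\|\cdot\|_*$ and distance $\dist_*$. It appears only in the analysis.

Let $\rho<\infty$ and $\omega(S)$ be the smallest numbers such that
\[
\E[ZW^\dagger Z]\preceq\rho\,\E\big[Z/\|Z\|\big],\qquad Z\preceq\omega(S)\,W .
\]
Set $\omega:=\operatorname{ess\,sup}\omega(S)$ and $\bar\rho:=\operatorname{ess\,sup}\omega(S)\|Z\|$, and define
\[
\mu:=\inf_{z\in\cL\setminus\cZ}\frac{\|e(z)\|_W^2}{2G(z)},\qquad
T:=\sqrt{\rho/\mu},\qquad \bar T:=\sqrt{\bar\rho/\mu}.
\]
The condition $\mu>0$ is an error bound on $\cL$ only.

Since $ZW^\dagger Z\preceq\omega(S)Z$, we have $\rho\le\bar\rho$. Fix $e\in\R^n$ and $v\in\cR$, and put $d=Ze$ and $\chi=e^\top Ze/\|Z\|$. The definitions and the inequality $\|Ze\|^2\le\|Z\|e^\top Ze$ give
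\begin{equation}\label{basic}
\E\ip{v}{d}_*=\ip{v}{e},\qquad
\E\|d\|_*^2\le\rho\,\E\chi,\qquad
\|d\|_*^2\le\bar\rho\,\chi,\qquad
\frac{\ip{e}{d}^2}{\|d\|^2}\ge\chi .
\end{equation}

\begin{lemma}\label{lem}
\begin{itemize}
\item[(a)] $\mu\le\lambda^+_{\min}(W)\le\|W\|\le\rho$. In particular, $T\ge1$ and $\|v\|\le\sqrt\rho\,\|v\|_*$ for $v\in\cR$.
\item[(b)] If $\mu>0$, then $\dist_*(z,\cZ)^2\le2G(z)/\mu$ for $z\in\cL$.
\item[(c)] In the setting of \eqref{old}, $\mu\ge\theta L$ and $T\le\bar T\le\sqrt{\omega/\theta}\le1/\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Jensen's inequality, $e^\top We=\|\E d\|_*^2\le\rho\E\chi\le\rho\|e\|^2$, so $\|W\|\le\rho$. Let $v$ be a unit eigenvector for $\lambda^+_{\min}(W)$, let $z^*\in\cZ$, and let $z$ minimize $G-t\ip{v}{\cdot}$ over $\cR$, where $0<t<1$. Then
\[
G(z)\le t\ip{v}{z-z^*}\le t\big(G(z)+c_0+\|z^*\|\big),
\]
so $z\in\cL$ for small $t$. The projection of $e(z)$ onto $\cR$ is $tv$. Hence $\|e(z)\|_W^2=\lambda^+_{\min}(W)t^2$, while $2G(z)\ge t^2$ by \eqref{smooth}.

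(b) This implication is standard \cite{KNS}, and we include a proof. For $0<c<\sqrt{\mu/2}$, let $u$ minimize $\sqrt{G(u)}+c\|u-z\|_*$ over $\cR$. Then $u\in\cL$. If $G(u)>0$, the directional derivative at $u$ along $-We(u)$ is at most $\|e(u)\|_W(c-\sqrt{\mu/2})<0$, a contradiction. Thus $u\in\cZ$ and $c\|u-z\|_*\le\sqrt{G(z)}$. Let $c\to\sqrt{\mu/2}$.

(c) By \eqref{EB}, $\|e(z)\|_W^2\ge\lambda_{\min}(\E[SS^\top])\|Ae(z)\|^2\ge2\theta LG(z)$. Also $\bar\rho\le\omega L$, and $\omega\le L/\lambda^+_{\min}(W)\le L/\mu\le1/\theta$.
\end{proof}

\section{Stochastic dual coordinate descent with subspace momentum}\label{sec:sub}

Our first method uses two momentum directions for each dyadic time scale: the displacement and the sum of the sampled directions since the last multiple of that scale. For $j\ge0$, let $t_j(k):=2^j\lfloor k/2^j\rfloor$, and define
\[
\mathcal M_k:=\Span\Big\{z^k-z^{t_j(k)},\ \sum_{i=t_j(k)}^{k-1}d^i\ :\ j\ge0\Big\}.
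\]
For $k\ge1$, this space has at most $2(1+\log_2k)$ distinct nonzero generators.

\begin{algorithm}[ht]
\caption{SDCD with subspace momentum}\label{alg:sub}
\raggedright
\textbf{Input:} $z^0\in\cR$. For $k=0,1,2,\dots$:
\begin{itemize}
\item[1:] Find a minimizer $y^k$ of $G$ over $z^k+\mathcal M_k$ and set $x^k=\nabla f^*(y^k)$.
\item[2:] Draw $S_k$ and compute $d^k=A^\top S_kS_k^\top(Ax^k-b)$.
\item[3:] Set $z^{k+1}=y^k-\|S_k^\top(Ax^k-b)\|^2\,d^k/\|d^k\|^2$.
\end{itemize}
\end{algorithm}

Step 1 does not involve $A$. For quadratic $f$ it is a linear system of order $O(\log k)$.

\subsection{Convergence analysis}
The following result is proved in Appendix \ref{app:sub}.

\begin{thm}\label{thm:sub}
If $\mu>0$, the iterates of Algorithm \ref{alg:sub} satisfy
\[
\E[G(z^k)]\le2^{1-k/(8T)}\,G(z^0)\qquad\text{for all }k\ge0 .
\]
In the setting of \eqref{old}, they also satisfy $\E_k[G(z^{k+1})]\le(1-\theta)G(z^k)$.
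\end{thm}

\begin{remark}\label{rem:ex}
We compare $T$ with the bounds for tuned methods.
\begin{itemize}
\item[(1)] If $f(x)=\frac12\|x\|^2$ and $Z$ is an orthogonal projector, then $\rho$ and $\mu$ are the two input parameters of \cite{GHRS}, whose convergence factor is $1-1/T$.
\item[(2)] Draw one of $M$ row blocks $A_{\mathcal I}$ uniformly and scale it by $1/\|A_{\mathcal I}\|$. Then $\bar T\le M/\sqrt{\mu_B}$, where $\mu_B=M\mu$ is the error bound constant in the block-weighted norm. This is the order of the optimal restart period for the method of \cite{TNL}; see \cite{FQ}.
\item[(3)] Take $S=\mathbf e_i/\sqrt{p_i}$ with probability $p_i$ proportional to the norm of the $i$-th row $a_i$. Let $h=\max_ia_i^\top(A^\top A)^\dagger a_i\le1$ be the largest leverage score. Here $W=A^\top A$, and \eqref{EB} gives
\[
\bar T\le\sqrt{2h/\nu}\,\sum_{i=1}^m\|a_i\| .
\]
For $h=1$ this is the order obtained in \cite{AQRY} with a known strong convexity constant. For tall matrices with $h=O(n/m)$, it is smaller by a factor of order $\sqrt{m/n}$. No leverage score has to be computed.
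\end{itemize}
\end{remark}

\section{Acceleration by self-tuned momentum}\label{sec:closed}

This section removes the subspace search. There are two unknowns to adapt to. The parameter $\rho$ limits the momentum coefficient, and $T$ determines how long momentum should be kept. We treat them in turn.

\subsection{A momentum cycle}
Algorithm \ref{alg:cyc} has the form of Nesterov's method, where the coefficient $\eta_k$ would normally be set from $\rho$. We set it by feedback instead. The proof of Theorem \ref{thm:sub} relies on the gradient being orthogonal to the sum of past directions. The scalar $V_k$ records the accumulated violation of this property, and $\eta_k$ is chosen so that the descent step pays for any growth of $V_k^2/\sigma_k^2$.

\begin{algorithm}[ht]
\caption{Momentum cycle $\Cyc(z,N)$}\label{alg:cyc}
\raggedright
\textbf{Input:} $z\in\cR$ and $N\ge1$. Set $u^0=z$, $s^0=0$, $V_0=\sigma_0=0$. For $k=0,\dots,N-1$:
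\begin{itemize}
\item[1:] Set $\eta_k=V_k/(4\sigma_k^2)$ and $y^k=\frac{k}{k+2}u^k+\frac{2}{k+2}(z-\eta_ks^k)$.
\item[2:] Draw $S_k$. Compute $x^k=\nabla f^*(y^k)$ and $d^k=A^\top S_kS_k^\top(Ax^k-b)$.
\item[3:] Set $u^{k+1}=y^k-P_k(x^k-\hx)$, where $P_k$ is the orthogonal projector onto $\Span\{d^k,s^k\}$.
\item[4:] Update
\[
V_{k+1}=V_k+(k+1)\ip{x^k-\hx}{s^k},\quad s^{k+1}=s^k+(k+1)d^k,\quad \sigma_{k+1}=\max\{\sigma_k,\|s^{k+1}\|\}.
\]
\end{itemize}
\textbf{Output:} $u^N$.
\end{algorithm}

Step 3 is the majorization step of ASDCD with $s^k$ as the momentum direction. By Section \ref{sec:basic}, it amounts to a computable linear system of order at most two. Thus one iteration costs one sampled direction, one evaluation of $\nabla f^*$ and $O(n)$ further operations. The next result is proved in Appendix \ref{app:cyc}.

\begin{prop}\label{prop:cyc}
Let $z\in\cL$ and $z^+=\Cyc(z,N)$. Then $G(z^+)\le G(z)$ surely, and
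\begin{equation}\label{cyc1}
\E[G(z^+)]\le\frac{44}{N}\dist_*(z,\cZ)\sqrt{\rho\,G(z)} .
\end{equation}
If $T<\infty$, respectively $\bar T<\infty$, then
\begin{equation}\label{cyc2}
\E[G(z^+)]\le\frac{63\,T}{N}G(z),\qquad\text{respectively}\qquad
\E\exp\Big(\frac{N\,G(z^+)}{120\,\bar T\,G(z)}\Big)\le6 .
\end{equation}
\end{prop}

We write $\Cyc^p(z,N)$ for the result of $p$ consecutive cycles of length $N$. When the target accuracy is given, doubling the length is enough, as suggested by a remark in \cite{FQ}.

\begin{cor}\label{cor}
Let $\mu>0$, $0<\eps<1$ and $p=\lceil\log_2(1/\eps)\rceil$. Starting at $z^0$, set $z\leftarrow\Cyc^p(z,2^r)$ for $r=0,1,2,\dots$. After $504\,Tp$ iterations, $\E[G(z)]\le\eps G(z^0)$.
\end{cor}

\begin{proof}
In the first round with $2^r\ge126T$, each cycle halves the expected error by \eqref{cyc2}. This round ends after fewer than $2^{r+1}p<504Tp$ iterations.
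\end{proof}

\subsection{Adaptive restart and convergence analysis}
Algorithm \ref{alg:main} does not need $\eps$. Both of its stages use the decrease during a long cycle as an estimate of the error at the start of that cycle. Stage I estimates how many halvings have been achieved so far, and then attempts three times as many. Stage II adjusts the number of cycles one test at a time, so that a few misleading tests do little harm.

\begin{algorithm}[ht]
\caption{SDCD with self-tuned momentum}\label{alg:main}
\raggedright
\textbf{Input:} $z^0\in\cR$. Set $z=z^0$. For epochs $r=0,1,2,\dots$:

\smallskip
\textbf{Stage I}
\begin{itemize}
\item[1:] Compute $z'=\Cyc(z,2^r)$ and $\widehat\ell=1+\log_2\frac{G(z^0)-G(z')}{G(z)-G(z')}$, with $\widehat\ell=\infty$ if $G(z')=G(z)$.
\item[2:] Set $p=\min\{2^r,\lceil3\widehat\ell\,\rceil\}$ and $z\leftarrow\Cyc^p(z',\lfloor2^r/p\rfloor)$.
\end{itemize}
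\textbf{Stage II}
\begin{itemize}
\item[3:] Let $J$ be the largest integer with $(J+1)2^J\le2^r$. Set $N=2^J$ and $p=1$.
\item[4:] Perform the following test $2J+2$ times. Compute $z'=\Cyc^p(z,N/p)$ and $z''=\Cyc(z',N)$. If
\[
G(z')-G(z'')\le2^{-p}\big(G(z)-G(z'')\big),
\]
set $p\leftarrow\min\{2p,N\}$, and otherwise set $p\leftarrow\max\{p/2,1\}$. Then set $z\leftarrow z''$.
\end{itemize}
\end{algorithm}

An \emph{iteration} of Algorithm \ref{alg:main} is one pass through Steps 1--4 of Algorithm \ref{alg:cyc}. Let $z^k$ be the output of the last cycle completed within the first $k$ iterations, or $z^0$ if there is none. The proof of the following theorem is in Appendix \ref{app:main}.

\begin{thm}\label{thm:main}
For Algorithm \ref{alg:main}, the sequence $G(z^k)$ is nonincreasing, and the following statements hold.
\begin{itemize}
\item[(i)] If $\mu>0$, then for every $\eps\in(0,1)$ the first index $k_\eps$ with $G(z^{k_\eps})\le\eps G(z^0)$ satisfies
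\[
\E[k_\eps]\le C\,T\log(2/\eps).
\]
\item[(ii)] If $\bar T<\infty$, which is always true in the setting of \eqref{old}, then
\[
\E[G(z^k)]\le2^{-k/(C\bar T)}\,G(z^0)\qquad\text{for all }k\ge C\,\bar T\log(2\bar T).
\]
\item[(iii)] Suppose that $\dist_*(z,\cZ)\le\kappa\,G(z)^{1/2-q}$ on $\cL$ for some $q\in(0,\frac12]$. Then
\[
\E[G(z^k)]\le C_q\big(\kappa\sqrt\rho/k\big)^{1/q}\qquad\text{for all }k\ge1,
\]
where $C_q$ depends only on $q$.
\end{itemize}
\end{thm}

\begin{remark}
Since $\cL$ is compact, the hypothesis of (iii) always holds with $q=\frac12$ and $\kappa=\max_{z\in\cL}\dist_*(z,\cZ)$. Hence $\E[G(z^k)]\le C\rho\kappa^2/k^2$ for every strongly convex $f:\R^n\to\R$, whether or not it is strongly admissible.
\end{remark}

\section{Lower bounds}\label{sec:low}

A \emph{span method} chooses $y^k$ and $z^k$ in $z^0+\Span\{d^0,\dots,d^{k-1}\}$, by any rule, where $d^k=A^\top S_kS_k^\top(A\nabla f^*(y^k)-b)$. Algorithms \ref{alg:sub} and \ref{alg:main} are span methods, and so are SDCD and ASDCD with zero initial momentum. All instances below have $f(x)=\frac12\|x\|^2$ and $z^0=0$, so that $\nu=2\lambda^+_{\min}(A^\top A)$. The proofs are in Appendix \ref{app:low}.

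The first result adapts the constructions of Nesterov \cite{Nes} and of Lan and Zhou \cite{LZ}.

\begin{thm}\label{thm:low}
Let $M,k\ge1$ be integers and let $0<\theta_0\le1/(9M)$. There is an instance with $\omega=M$ and $\theta\ge\theta_0$, and hence $T\le\bar T\le\sqrt{M/\theta_0}$, on which every span method surely satisfies
\[
G(z^k)\ge\tfrac12\exp\big(-6k\sqrt{\theta_0/M}\big)\,G(z^0).
\]
\end{thm}

Since $\omega\theta\le1$ always holds, this covers the possible values of $(\omega,\theta)$ up to constant factors. Next we show that ASDCD does not reach this complexity.

\begin{prop}\label{prop:hb}
Let $M\ge1$ and $0<\phi\le\pi/6$. There is an instance with $2M$ unit rows, sampled singly and uniformly, with $\theta=\sin^2\phi/M$ and $\bar T\le\sqrt2\sin\phi/\theta$, such that the point $z$ reached by $k$ iterations of ASDCD with zero initial momentum satisfies
\[
\E[G(z)]\ge\big((1-4\theta)^k-k/M^2\big)G(z^0).
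\]
\end{prop}

Fix $\phi$ and $\eps$ and let $M$ be large. The term $k/M^2$ is then negligible for $k=O(\theta^{-1}\log(1/\eps))$. Thus ASDCD needs order $\theta^{-1}\log(1/\eps)$ iterations, which exceeds our complexity by the arbitrarily large factor $1/\sin\phi$.

Finally, \cite{ZHSX} lets the distribution change at every iteration. In that generality the factor in \eqref{old} is optimal up to a constant in front of $\theta$. The obstruction is the one that Knyazev and Lashuk \cite{KL} found for variable preconditioners.

\begin{prop}\label{prop:vary}
Let $0<\theta<1$ and $k\ge1$. For $A=I$, there are a vector $b$ and deterministic invertible matrices $S_0,\dots,S_{k-1}$, each with $\omega=1$ and with parameter $\theta$ in \eqref{old}, such that every span method satisfies
\[
G(z^k)\ge\Big(\frac{1-\theta}{1+\theta}\Big)^{2k}G(z^0).
\]
\end{prop}

\section{Concluding remarks}\label{sec:end}

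For a fixed sampling distribution, the optimal accelerated complexity of stochastic dual coordinate descent can be attained without knowing the error bound constant or any parameter of the sampling.

One gap remains between our two methods. Algorithm \ref{alg:sub} has the optimal expected error for every $k$, but needs a subspace search. Algorithm \ref{alg:main} has cheap iterations and the optimal expected iteration count, but its bound on the expected error involves $\bar T$ and starts after $O(\bar T\log(2\bar T))$ iterations. Corollary \ref{cor} avoids both restrictions when $\eps$ is given. We do not know whether a single method with $O(1)$ vectors and no knowledge of $\eps$ can avoid them.

The constants in Section \ref{sec:closed} are large and have not been optimized, and the analysis assumes exact arithmetic. A numerical study and a sparse implementation like that of \cite{ZHSX} are left for future work.

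\appendix

\section{Proof of the main results}

In the first two subsections we write $e^k=e(y^k)$, $Z_k=A^\top S_kS_k^\top A$ and $\chi_k=\ip{e^k}{Z_ke^k}/\|Z_k\|$. Then $d^k=Z_ke^k$. Since $e^k$ is determined before $S_k$ is drawn, \eqref{basic} applies conditionally on the past.

\subsection{Proof of Theorem \ref{thm:sub}}\label{app:sub}
By \eqref{smooth} and \eqref{basic},
\begin{equation}\label{desc}
G(z^{k+1})\le G(y^k)-\tfrac12\chi_k\le G(z^k)-\tfrac12\chi_k .
\end{equation}
In particular, all iterates lie in $\cL$. In the setting of \eqref{old}, Lemma \ref{lem}(c) gives $\E_k\chi_k\ge\|e^k\|_W^2/L\ge2\theta G(y^k)$, which proves the second claim.

Choose $N=2^j\in[4T,8T)$ and a multiple $t$ of $N$. Condition on the samples drawn before $S_t$. Let $\Delta=G(z^t)$, let $z^*$ be the point of $\cZ$ nearest to $z^t$ in $\|\cdot\|_*$, and put $s^k=\sum_{i=t}^{k-1}d^i$.

For $t\le k<t+N$, the vectors $s^k$ and $y^k-z^t$ lie in $\mathcal M_k$, and $e^k\perp\mathcal M_k$ by the optimality of $y^k$. Thus $\E_k\ip{s^k}{d^k}_*=\ip{s^k}{e^k}=0$. Together with \eqref{desc}, this gives
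\[
\E\|s^{t+N}\|_*^2=\sum_{k=t}^{t+N-1}\E\|d^k\|_*^2\le\rho\,\E\sum_{k=t}^{t+N-1}\chi_k\le2\rho\Delta .
\]
By convexity,
\[
G(z^{t+N})\le G(y^k)\le\ip{e^k}{y^k-z^*}=\ip{e^k}{z^t-z^*}=\E_k\ip{d^k}{z^t-z^*}_* .
\]
Summing over $k$ and using Lemma \ref{lem}(b), we obtain
\[
N\,\E[G(z^{t+N})]\le\E\ip{s^{t+N}}{z^t-z^*}_*\le\sqrt{2\rho\Delta}\,\sqrt{2\Delta/\mu}=2T\Delta .
\]
So the expected error is halved every $N$ iterations, and $\E[G(z^k)]\le2^{-\lfloor k/N\rfloor}G(z^0)$. \qed

\subsection{Proof of Proposition \ref{prop:cyc}}\label{app:cyc}
Let $\Delta=G(z)$ and define
\[
w_k=k+1,\quad \Lambda_k=\frac{k(k+1)}2,\quad v_k=\ip{e^k}{s^k},\quad \pi_k=\|P_ke^k\|^2,\quad K_k=\frac{V_k^2}{8\sigma_k^2}.
\]
Then $\Lambda_{k+1}=\Lambda_k+w_k\ge w_k^2/2$. Since $P_k$ fixes $d^k$ and $s^k$, we have $\pi_k\ge\chi_k$ and $v_k^2\le\pi_k\sigma_k^2$.

\medskip\noindent\textbf{Step 1: an energy inequality.}
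If $\sigma_k>0$, then
\begin{equation}\label{e1}
K_{k+1}\le\frac{(V_k+w_kv_k)^2}{8\sigma_k^2}\le K_k+\eta_kw_kv_k+\tfrac18w_k^2\pi_k .
\end{equation}
If $\sigma_k=0$, then $s^0=\dots=s^k=0$ and $V_k=V_{k+1}=0$, so the outer inequality still holds. By \eqref{smooth}, $G(u^{k+1})\le G(y^k)-\pi_k/2$, and therefore
\begin{equation}\label{e2}
\Lambda_{k+1}G(u^{k+1})\le\Lambda_{k+1}G(y^k)-\tfrac14w_k^2\pi_k .
\end{equation}
For any $\bar z\in\cR$, the definition of $y^k$ gives
\[
\Lambda_k(y^k-u^k)+w_k(y^k-\bar z)=w_k(z-\bar z)-\eta_kw_ks^k .
\]
Taking the inner product with $e^k$ and using convexity yields
\begin{equation}\label{e3}
\Lambda_k\big(G(y^k)-G(u^k)\big)+w_k\big(G(y^k)-G(\bar z)\big)\le w_k\ip{e^k}{z-\bar z}-\eta_kw_kv_k .
\end{equation}
When \eqref{e1}--\eqref{e3} are added, the terms $\eta_kw_kv_k$ cancel. Summing over $k<j$ gives, for all $j\le N$,
\begin{equation}\label{energy}
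\Lambda_j\big(G(u^j)-G(\bar z)\big)+K_j+\frac18\sum_{k<j}w_k^2\pi_k\le\sum_{k<j}w_k\ip{e^k}{z-\bar z}.
\end{equation}
Take $\bar z=z$ and put $B=\sqrt{8\Lambda_N\Delta}$. Since $G\ge0$, we obtain the sure bounds
\begin{equation}\label{sure}
G(u^j)\le\Delta,\qquad |V_j|\le B\sigma_j,\qquad \sum_{k<N}w_k^2\chi_k\le B^2 .
\end{equation}
This proves the first claim, and we may now assume $\Delta>0$. Moreover, $u^k\in\cL$ and $\|\eta_ks^k\|\le B/4$. Hence $y^k$ and $e^k$ are bounded, and the martingales below are square integrable.

\medskip\noindent\textbf{Step 2: reduction to martingales.}
Let $z^*$ be the point of $\cZ$ nearest to $z$ in $\|\cdot\|_*$, and set
\[
R=\|z-z^*\|_*,\qquad g'=\frac{z^*-z}{R},\qquad r_k=\max_{i\le k}\|s^i\|_*,\qquad g_k=\frac{s^k}{r_k}.
\]
The vectors $g'$ and $g_k$ have norm $\|\cdot\|_*$ at most one and are determined before $S_k$ is drawn. Define the martingales
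\[
M_j=\sum_{k<j}w_k\ip{g_k}{d^k-We^k}_*,\qquad M_j'=\sum_{k<j}w_k\ip{g'}{d^k-We^k}_*,
\]
and let $M^*=\max_{j\le N}|M_j|$ and $Q=\sum_{k<N}w_k^2\|d^k\|_*^2$. Expanding $\|s^k+w_kd^k\|_*^2$ and using $\ip{s^k}{We^k}_*=v_k$, we get
\[
\|s^j\|_*^2\le2V_j+Q+2\sum_{k<j}r_k(M_{k+1}-M_k).
\]
Summation by parts shows that the last sum equals $r_{j-1}M_j-\sum_{k=1}^{j-1}(r_k-r_{k-1})M_k$. Since $r_k$ is nondecreasing, this is at most $2r_NM^*$. By \eqref{sure} and Lemma \ref{lem}(a), $V_j\le\sqrt\rho\,Br_N$. Therefore
\[
r_N^2\le(2\sqrt\rho\,B+4M^*)r_N+Q,\qquad\text{so}\qquad r_N\le2\sqrt\rho\,B+4M^*+\sqrt Q .
\]
For $\bar z=z^*$ and $j=N$, the right side of \eqref{energy} equals $R(M_N'-\ip{g'}{s^N}_*)$. Hence
\begin{equation}\label{path}
\Lambda_NG(u^N)\le R\big(2\sqrt\rho\,B+\sqrt Q+4M^*+M_N'\big).
\end{equation}

\medskip\noindent\textbf{Step 3: the expectation.}
By \eqref{basic} and \eqref{sure}, $\E Q\le\rho B^2$. Doob's inequality gives $\E[(M^*)^2]\le4\E[M_N^2]\le4\E Q$, and $\E M_N'=0$. Thus \eqref{path} yields
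\[
\Lambda_N\E[G(u^N)]\le11R\sqrt\rho\,B .
\]
Since $B/\Lambda_N\le4\sqrt\Delta/N$, this proves \eqref{cyc1}. The first bound in \eqref{cyc2} follows from $R\le\sqrt{2\Delta/\mu}$ and $44\sqrt2<63$.

\medskip\noindent\textbf{Step 4: the exponential moment.}
If $\bar\rho<\infty$, then \eqref{basic} and \eqref{sure} give $Q\le\bar\rho B^2$ almost surely. Let $(\tilde g_k)$ be one of the three sequences $(g_k)$, $(-g_k)$, $(g')$, and put
\[
X_k=\frac{w_k\ip{\tilde g_k}{d^k}_*}{\sqrt{\bar\rho}\,B},\qquad\text{so that}\qquad\sum_{k<N}X_k^2\le1 .
\]
Since $e^{x-x^2}\le1+x$ for $|x|\le\frac12$, we have $\E_k\exp(X_k/2-X_k^2/4)\le\exp(\E_kX_k/2)$. Therefore
\[
\exp\sum_{k<j}\Big(\tfrac12(X_k-\E_kX_k)-\tfrac14X_k^2\Big)
\]
is a nonnegative supermartingale starting at $1$. By the maximal inequality, $\max_j\sum_{k<j}(X_k-\E_kX_k)$ exceeds $t$ with probability at most $e^{1/4-t/2}$.

Outside an event of probability $3e^{1/4-t/2}\le4e^{-t/2}$, inequality \eqref{path} now gives
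\[
G(u^N)\le(3+5t)\frac{R\sqrt{\bar\rho}\,B}{\Lambda_N}\le(3+5t)\frac{6\bar T\Delta}{N}.
\]
So $Y=NG(u^N)/(6\bar T\Delta)$ satisfies $\Prob(Y>3+5t)\le4e^{-t/2}$ for $t\ge0$. It follows that
\[
\E e^{Y/20}\le e^{3/20}\Big(1+\int_0^\infty\tfrac14e^{t/4}\cdot4e^{-t/2}\,dt\Big)=5e^{3/20}<6 .\qed
\]

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}
Each cycle starts at the output of the previous one. Monotonicity thus follows from Proposition \ref{prop:cyc}, and every cycle starts in $\cL$. Let $\Delta_r$ be the value of $G$ at the start of epoch $r$. This epoch takes at most $6\cdot2^r$ iterations, so
\begin{equation}\label{time}
G(z^k)\le\Delta_{r+1}\qquad\text{whenever }k\ge12\cdot2^r .
\end{equation}

\medskip\noindent\textbf{Part (i).}
Define
\[
\ell_r=1+\log_2\frac{\Delta_0}{\Delta_r}\in[1,\infty],\qquad \phi_r=\Big(\frac{2^r}{6000\,T\ell_r}\Big)^2 .
\]
We always have $\phi_{r+1}\le4\phi_r$. Condition on the history before epoch $r$ and suppose that $\phi_r>1$, that is, $2^r>6000T\ell_r$.

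By \eqref{cyc2} and Markov's inequality, the point $z'$ of Stage I satisfies $G(z')\le\Delta_r/2$, except with probability $126/6000$. When it does,
\[
\frac{\Delta_0}{\Delta_r}\le\frac{\Delta_0-G(z')}{\Delta_r-G(z')}\le\frac{2\Delta_0}{\Delta_r}.
\]
Hence $\ell_r\le\widehat\ell\le\ell_r+1$ and $3\ell_r\le p\le7\ell_r$. Each of the next $p$ cycles has length at least $2^r/(2p)\ge6000T/14$, so it multiplies the expected error by at most $0.147$. These cycles fail to reduce the error by the factor $2^{-p}$ with probability at most $0.294^p\le0.294^3$.

The two failure probabilities sum to less than $1/16$. If neither failure occurs, then $\ell_{r+1}\ge\ell_r+p\ge4\ell_r$, and so $\phi_{r+1}\le\phi_r/4$. Thus the conditional expectation of $\phi_{r+1}$ is at most $\phi_r/4+4\phi_r/16=\phi_r/2$. Including the case $\phi_r\le1$, we obtain
\[
\E\phi_{r+1}\le4+\tfrac12\E\phi_r .
\]
Since $\phi_0\le1$, it follows that $\E\phi_r\le8$ for all $r$.

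Put $D=6000T\log_2(2/\eps)$. If $\Delta_r>\eps\Delta_0$, then $\phi_r>4^r/D^2$. By Markov's inequality,
\[
\E[k_\eps]\le\sum_{r\ge0}6\cdot2^r\,\Prob(\Delta_r>\eps\Delta_0)\le\sum_{r\ge0}6\cdot2^r\min\{1,8D^24^{-r}\}\le CD .
\]

\medskip\noindent\textbf{Part (ii).}
Choose $r$ with $12\cdot2^r\le k<24\cdot2^r$, and consider Stage II of epoch $r$. By the maximality of $J$,
\[
(J+2)N>2^{r-1},\qquad\text{and hence}\qquad N>\frac{2^{r-1}}{r+2}.
\]
If the constant in the hypothesis on $k$ is large enough, then $N\ge9600\bar T$. Let $p_*$ be the largest power of two with $p_*\le N/(600\bar T)$. Then $16\le p_*\le N$.

Consider $p\le p_*$ consecutive cycles of length $N/p$, and let $\xi_1,\dots,\xi_p$ be the factors by which they multiply $G$. If $\prod\xi_i>2^{-p}$, then $\sum\xi_i>p/2$ by the inequality of arithmetic and geometric means. Applying the second bound in \eqref{cyc2} to each cycle in turn, we get
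\begin{equation}\label{tail}
\Prob\Big(\prod_{i=1}^p\xi_i>2^{-p}\Big)\le6^p\exp\Big(-\frac{N}{240\bar T}\Big)\le\big(6e^{-5/2}\big)^{p_*}\le2^{-p_*}.
\end{equation}

Call a test \emph{bad} if $G(z'')>G(z')/2$, or if $p\le p_*$ and $G(z')>2^{-p}G(z)$. By \eqref{tail}, a test is bad with conditional probability at most $2\cdot2^{-p_*}$. Call a test \emph{productive} if $G(z'')\le2^{-p_*}G(z)$, and \emph{marked} if it is bad or productive. A test that is not bad falls into one of three cases.
\begin{itemize}
\item If $p<p_*$, then $G(z')\le2^{-p}G(z)$. The inequality in Step 4 holds, so $p$ is doubled.
\item If $p=p_*$, the test is productive.
\item If $p>p_*$, then either $p$ is halved, or the inequality in Step 4 holds. In the latter case $G(z'')\le G(z')-G(z'')\le2^{-p}G(z)$, so the test is productive.
\end{itemize}
Thus every unmarked test decreases $|\log_2(p/p_*)|$ by one, and every marked test increases it by at most one. Its initial value is at most $J$. Hence at least $(J+2)/2$ of the $2J+2$ tests are marked.

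Let $\Gamma=2^{p_*}/3\ge1$. For one test, let $\xi=G(z'')/G(z)\le1$ and let $I$ be the indicator that it is marked. Conditionally on the past,
\[
\E[\xi\,\Gamma^I]\le1+\Gamma\big(2\cdot2^{-p_*}+2^{-p_*}\big)=2 .
\]
Multiplying over all tests and using $p_*\ge16$, we obtain
\[
\frac{\E\Delta_{r+1}}{\Delta_0}\le2^{2J+2}\,\Gamma^{-(J+2)/2}\le\big(48\cdot2^{-p_*}\big)^{(J+2)/2}\le2^{-p_*(J+2)/4}.
\]
Finally, $p_*(J+2)>N(J+2)/(1200\bar T)>2^r/(2400\bar T)$. The claim follows from \eqref{time} and $2^r>k/24$.

\medskip\noindent\textbf{Part (iii).}
Apply \eqref{cyc1} to the first cycle of epoch $r$. Jensen's inequality gives
\[
\E\Delta_{r+1}\le44\,\kappa\sqrt\rho\;2^{-r}(\E\Delta_r)^{1-q}.
\]
Hence $c_r:=(2^r/(\kappa\sqrt\rho))^{1/q}\,\E\Delta_r$ satisfies $c_{r+1}\le44\cdot2^{1/q}c_r^{1-q}$. At a point of $\cZ$ the gradient vanishes, so \eqref{smooth} and Lemma \ref{lem}(a) give
\[
\Delta_0\le\tfrac12\rho\dist_*(z^0,\cZ)^2\le\rho\kappa^2\Delta_0^{1-2q}.
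\]
Thus $c_0\le1$, and by induction $c_r\le(44\cdot2^{1/q})^{1/q}$ for all $r$. The claim follows from \eqref{time} for $k\ge12$, and from $c_0\le1$ for $k<12$. \qed

\subsection{Proof of the lower bounds}\label{app:low}
Here $\nabla f^*(z)=z$ and $G(z)=\frac12\|z-\hx\|^2$ on $\cR$.

\begin{proof}[Proof of Theorem \ref{thm:low}]
Put $s=\sqrt{M\theta_0}\le\frac13$ and $q=(1-s)/(1+s)$. Choose $p>k$ with $q^{2(p-k)}\le\frac12$. Let $F\in\R^{p\times p}$ have ones on the diagonal, $-q$ on the subdiagonal, and zeros elsewhere. Its singular values lie in $[1-q,1+q]$. Let $A$ be block diagonal with $M$ copies of $F$, let each block of $b$ be $\mathbf e_1$, and let $S$ select one block uniformly. Then $\omega=M$ and
\[
\theta\ge\frac1M\Big(\frac{1-q}{1+q}\Big)^2=\theta_0 .
\]
Each block of $\hx$ equals $(1,q,\dots,q^{p-1})$.

If $y\in\R^p$ is supported on its first $j$ coordinates, then $F^\top(Fy-\mathbf e_1)$ is supported on its first $j+1$. Suppose that block $i$ is drawn $j_i$ times in the first $k$ iterations. By induction, block $i$ of $z^k$ is supported on its first $j_i$ coordinates. Since $\sum_ij_i=k$, convexity gives
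\[
\frac{G(z^k)}{G(z^0)}\ge\frac1M\sum_{i=1}^M\frac{q^{2j_i}-q^{2p}}{1-q^{2p}}\ge\frac1{2M}\sum_{i=1}^Mq^{2j_i}\ge\frac12q^{2k/M}.
\]
It remains to note that $\log(1/q)\le2s/(1-s)\le3s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hb}]
Let $A$ be block diagonal with $M$ blocks of order two, each having the rows $(\pm\sin\phi,\cos\phi)$. Let each block of $\hx$ be $(1,0)$, and set $b=A\hx$. Then $\theta=\sin^2\phi/M$ and $\omega=2M$, and Lemma \ref{lem}(c) gives the bound on $\bar T$.

For this $f$, the ASDCD step is $z^{k+1}=z^k-P(z^k-\hx)$. Here $P$ projects onto $\Span\{d^k,z^k-z^{k-1}\}$ if these two vectors are independent, and onto $\Span\{d^k\}$ otherwise \cite[Section 4]{ZHSX}. In particular, each new error is orthogonal to the step just taken.

We claim that each step is supported on the block just drawn, and that it is a plain Kaczmarz projection unless the same block was drawn in the preceding iteration. This holds for the first step. If the block repeats, both spanning vectors are supported on it. If it does not repeat, the previous step is orthogonal to both $d^k$ and $z^k-\hx$, so only $d^k$ contributes to the projection. The claim follows by induction.

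Fix a block. It is drawn twice in succession during $k$ iterations with probability at most $k/M^2$. If this does not happen, the block undergoes only Kaczmarz projections. The first one multiplies its squared error by $\cos^2\phi\ge\cos^22\phi$, and each later one multiplies it by $1$ or $\cos^22\phi$. The number $j$ of draws of the block is binomial with parameters $k$ and $1/M$. Its expected relative squared error is therefore at least
\[
\E\big[(\cos^22\phi)^j\big]-\frac k{M^2}=\Big(1-\frac{\sin^22\phi}{M}\Big)^k-\frac k{M^2}\ge(1-4\theta)^k-\frac k{M^2}.
\]
Averaging over the blocks completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vary}]
Put $q=(1-\theta)/(1+\theta)$ and $c=\sqrt{1-q^2}$, and let
\[
b=\hx=(c,cq,\dots,cq^{k-1},q^k)\in\R^{k+1}.
\]
Let $t_i$ be $\hx$ with its first $i$ entries set to zero. Then $\|t_i\|=q^i$, and for $i<k$ we have $t_i=q^i(c\,\mathbf e_{i+1}+qv_i)$ with $v_i=t_{i+1}/q^{i+1}$. Let $H_i$ act on the orthonormal pair $(\mathbf e_{i+1},v_i)$ by the matrix
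\[
\begin{pmatrix}1+q^2&-qc\\-qc&1-q^2\end{pmatrix},
\]
and as the identity on its orthogonal complement. The extreme eigenvalues of $H_i$ are $1\pm q$. So $S_i=H_i^{1/2}$ has $\omega=1$ and parameter $(1-q)/(1+q)=\theta$.

The matrix $H_i$ fixes $\mathbf e_1,\dots,\mathbf e_i$, and $H_it_i=q^ic\,\mathbf e_{i+1}$. Hence, if $y^i\in\Span\{\mathbf e_1,\dots,\mathbf e_i\}$, then $d^i=H_i(y^i-\hx)\in\Span\{\mathbf e_1,\dots,\mathbf e_{i+1}\}$. By induction, the last coordinate of $z^k$ is zero. Therefore $G(z^k)\ge\frac12q^{2k}=q^{2k}G(z^0)$.
\end{proof}

\end{document}
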